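\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\GG}{G_{\mathrm{GIRG}}}
\newcommand{\GI}{G_{\mathrm{IRG}}}
\newcommand{\TV}[1]{\|#1\|_{\mathrm{TV}}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof that High-Dimensional Geometric\\ Inhomogeneous Random Graphs Lose Their Geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Geometric inhomogeneous random graphs (GIRGs) model complex networks by giving each vertex a weight and a position on a torus. Friedrich, G\"obel, Katzmann, and Schiller proved that, for all weights and every $L_p$-norm, GIRGs converge in total variation to graphs with independent edges as the dimension grows. They use a multivariate Berry--Esseen theorem for finite $p$ and a separate geometric analysis for $p=\infty$.

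We give a single proof for all $p$ that takes less than a page and needs only Parseval's identity and the Cauchy--Schwarz inequality. The symmetries of a ball in dimension $d$ force each of its non-constant Fourier coefficients to occur at least $2d$ times. Hence all of them are small, and the edges can be made independent one at a time. With one more page, the same symmetries bound the total variation distance on $n$ vertices by $\sqrt{n^3/d}$, regardless of the weights and the norm.
\end{abstract}

\section{Introduction}

In many real networks, degrees vary widely and two neighbors of a vertex are often adjacent. Vertex weights account for the first feature, as in the \emph{inhomogeneous random graphs (IRGs)} of Chung and Lu~\cite{CL}. \emph{Geometric inhomogeneous random graphs (GIRGs)}~\cite{BKL} obtain the second one as well, by placing the vertices in a ground space and joining those that are close.

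Friedrich, G\"obel, Katzmann, and Schiller~\cite{FGKS} asked what remains of this geometry when the ground space has many dimensions. Their main theorem \cite[Theorem~1.1]{FGKS} says that, in the limit, a GIRG has the same distribution as an IRG. In this paper, we show that this theorem, in its full generality, follows quickly from the symmetries of the torus. Their estimates on the number and size of cliques are separate results, which we neither use nor reprove.

\subsection{(Geometric) Inhomogeneous Random Graphs}

Both models have vertex set $[n]=\{1,\dots,n\}$. Given weights $w_1,\dots,w_n>0$ and a constant $\lambda>0$, let
\[
  q_{uv}=\min\Big\{1,\frac{\lambda w_uw_v}{n}\Big\}.
\]

\paragraph{Inhomogeneous Random Graphs (IRGs).}
The graph $\GI$ contains each edge $\{u,v\}$ with probability $q_{uv}$, independently of all others.

\paragraph{Geometric Inhomogeneous Random Graphs (GIRGs).}
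Let $\T^d=(\mathbb{R}/\Z)^d$ be the torus of volume $1$, and let $|\cdot|_C$ be the distance to $0$ on the circle $\mathbb{R}/\Z$. For $z\in\T^d$ and $p\in[1,\infty]$, we write $\|z\|_p$ for the $L_p$-norm of the vector $(|z_1|_C,\dots,|z_d|_C)$. Let
\[
  B_{uv}=\{z\in\T^d : \|z\|_p\le t_{uv}\},
\]
where, as in \cite[Sections~1.1 and~6.1]{FGKS}, the connection threshold $t_{uv}$ is such that this ball has volume $q_{uv}$. For $p=\infty$, one takes $t_{uv}=\frac12(\lambda w_uw_v/n)^{1/d}$. To sample $\GG$, draw independent uniform positions $\x_1,\dots,\x_n\in\T^d$ and join $u$ and $v$ whenever $\x_u-\x_v\in B_{uv}$.

\subsection{Asymptotic Equivalence}

The total variation distance of two random graphs on $[n]$ is
\[
  \TV{G_1,G_2}=\frac12\sum_H\big|\Pr[G_1=H]-\Pr[G_2=H]\big|,
\]
where $H$ ranges over all graphs on $[n]$. Our main contribution is a new proof of the following result, given in Section~\ref{sec:main}.

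\begin{theorem}[Friedrich, G\"obel, Katzmann, and Schiller]\label{thm:main}
For every $n$, every weight sequence, and every $p\in[1,\infty]$,
\[
  \lim_{d\to\infty}\TV{\GG,\GI}=0.
\]
\end{theorem}

The approach also covers the case where $n$ grows with $d$. We show the following in Section~\ref{sec:rate}, which is not needed for Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:rate}
For all $n,d\ge1$, every weight sequence, and every $p\in[1,\infty]$,
\[
  \TV{\GG,\GI}\le\sqrt{n^3/d}.
\]
\end{theorem}

\paragraph{Proof Techniques.}
Apart from its volume, all we use about $B_{uv}$ is that it is preserved by permuting and negating coordinates. These operations map any non-zero frequency to at least $2d$ different frequencies, at which the indicator of $B_{uv}$ has the same Fourier coefficient. The squared moduli of all coefficients sum to at most $1$, so this coefficient has modulus at most $1/\sqrt{2d}$. It follows that the edge $\{u,v\}$ is almost uncorrelated with every bounded product $a(\x_u)b(\x_v)$. Once the other positions are fixed, the indicator of any given pattern of the remaining edges is such a product.

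\subsection{Relation to Previous Analyses}

\paragraph{Random Geometric Graphs on the Torus.}
The proof in~\cite{FGKS} has two parts. For $p<\infty$, it adapts an argument of Devroye et al.~\cite{DGLU} for the sphere: it finds the limit of the rescaled thresholds, computes the covariances of the distances, and applies a multivariate Berry--Esseen theorem. For $p=\infty$, it bounds the probability of an edge set from both sides by studying arcs on the circle, expands these bounds into series, and concludes by inclusion-exclusion. None of these steps occurs below.

Later work gives polynomial bounds on the required dimension when all edge probabilities equal some $q$. Bangachev and Bresler~\cite{BBtorus} treat $p=\infty$ by factorizing over the coordinates, and finite $p$ with $q=1/2$ by concentration and anticoncentration inequalities. For fixed finite $p$, Baguley et al.~\cite{BGPS} use Edgeworth-type expansions to show that $d=\omega(\max\{n\log n,\,q^2n^3\log^6n\})$ suffices when $q=\Omega(1/n)$ is bounded away from $1$. These results are stronger than Theorem~\ref{thm:rate} for small $q$ or large $p$. On the other hand, Theorem~\ref{thm:rate} allows arbitrary weights and has no logarithmic factors. In this generality, the condition $d=\omega(n^3)$ has the right order, since for $p=2$ and $q=1/2$ signed triangles distinguish the models when $n^{\Omega(1)}\le d=o(n^3)$~\cite{BGPS}.

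\paragraph{Quasirandomness from Symmetry.}
The ingredients of Section~\ref{sec:main} are known in other contexts. Bounding an eigenvalue through its multiplicity is an idea of Sarnak and Xue~\cite{SX} and underlies Gowers' quasirandom groups~\cite{Gowers}. Closest to our argument is the work of Szegedy \cite[Section~1.7]{Szegedy}, who states this principle for invariant kernels and deduces that isometry-invariant graphons on high-dimensional spheres are nearly quasirandom. Lemma~\ref{lem:mixing} is an instance of the principle on the torus, which we prove directly. Its last step is the expander mixing argument~\cite{AC}. Replacing one edge at a time is the usual proof of the counting lemma of Lov\'asz and Szegedy~\cite{LS}. Fourier coefficients of symmetric connection functions were also used by Bangachev and Bresler~\cite{BBalg} on the Boolean cube, and they suggest that their methods extend to tori. What we add is the observation that counting the images of a frequency already gives Theorem~\ref{thm:main}, for all norms and weights at once.

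Section~\ref{sec:rate} exposes one vertex at a time, following Liu and R\'acz~\cite{LR}. This reduction is also used in~\cite{BBalg,BBtorus}, and recent refinements on the sphere appear in~\cite{HL,MWX}. The new step there is Lemma~\ref{lem:zerosum}.

\subsection{Future Work}

Theorem~\ref{thm:rate} gains nothing from sparsity. For power-law weights, most $q_{uv}$ are of order $1/n$, and we expect a much smaller dimension to suffice. We leave open the question from~\cite{FGKS} of finding the threshold in that case.

\section{Preliminaries}

For a bounded measurable function $f\colon\T^d\to\mathbb{R}$ and $k\in\Z^d$, let
\[
  \hat f(k)=\int_{\T^d}f(z)e^{-2\pi i\,k\cdot z}\dd z
  \qquad\text{and}\qquad
  \|f\|^2=\int_{\T^d}f(z)^2\dd z.
\]
Parseval's identity states that $\|f\|^2=\sum_k|\hat f(k)|^2$. By Fubini's theorem, the convolution $(f*b)(x)=\int f(x-y)b(y)\dd y$ has Fourier coefficients $\hat f(k)\hat b(k)$.

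A \emph{signed permutation} permutes the $d$ coordinates and negates some of them. We call $f$ \emph{symmetric} if $f\circ\sigma=f$ for every signed permutation $\sigma$. As $\sigma$ preserves volume and inner products, the substitution $z\mapsto\sigma z$ then gives
\begin{equation}\label{eq:sym}
  \hat f(\sigma k)=\hat f(k).
\end{equation}
Since $\|\sigma z\|_p=\|z\|_p$, the indicators of $B_{uv}$ and of its complement are symmetric.

\section{Asymptotic Equivalence with IRGs}\label{sec:main}

We first consider a single pair of vertices.

\begin{lemma}\label{lem:mixing}
Let $f,a,b\colon\T^d\to[0,1]$ be measurable, where $f$ is symmetric and has integral $\mu$. If $\x,\y\in\T^d$ are independent and uniform, then
\[
  \big|\E\big[(f(\x-\y)-\mu)\,a(\x)\,b(\y)\big]\big|\le\frac1{\sqrt{2d}}.
\]
\end{lemma}

\begin{proof}
The function $g=f-\mu$ is symmetric and satisfies $\hat g(0)=0$ and $\|g\|\le1$. Let $k\in\Z^d$ have exactly $s\ge1$ non-zero entries. A signed permutation can move these entries to any $s$ positions and give them any signs, so $k$ has at least $2^s\binom ds$ distinct images. This number is at least $2d$, because $\binom ds\ge d$ for $s<d$ and $2^d\ge2d$. By~\eqref{eq:sym} and Parseval's identity, $2d\,|\hat g(k)|^2\le\|g\|^2\le1$.

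The expectation in the statement equals $\int a\cdot(g*b)$. By Cauchy--Schwarz and $\|a\|\le1$, its square is at most
\[
  \|g*b\|^2=\sum_k|\hat g(k)|^2|\hat b(k)|^2\le\frac{\|b\|^2}{2d}\le\frac1{2d}.\qedhere
\]
\end{proof}

The theorem follows by applying the lemma once to each pair.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a graph $H$ on $[n]$ and number the vertex pairs $1,\dots,\binom n2$. If the $j$-th pair is $\{u,v\}$, let $f_j$ be the indicator of $B_{uv}$ when $\{u,v\}$ is an edge of $H$, and the indicator of its complement otherwise. Put $Y_j=f_j(\x_u-\x_v)$ and $\mu_j=\int f_j$, so that $\mu_j$ is $q_{uv}$ or $1-q_{uv}$, respectively. By the definitions of the two models and telescoping,
\[
  \Pr[\GG=H]-\Pr[\GI=H]
  =\E\Big[\prod_jY_j\Big]-\prod_j\mu_j
  =\sum_j\Big(\prod_{i<j}\mu_i\Big)\,\E\Big[(Y_j-\mu_j)\prod_{i>j}Y_i\Big].
\]
Consider the $j$-th term, with pair $\{u,v\}$, and condition on all positions except $\x_u$ and $\x_v$. No other pair contains both $u$ and $v$, so each $Y_i$ with $i>j$ now depends on at most one of these two positions. Hence $\prod_{i>j}Y_i=a(\x_u)b(\x_v)$ for functions $a,b$ with values in $[0,1]$. By Lemma~\ref{lem:mixing}, the conditional expectation is at most $1/\sqrt{2d}$ in absolute value, and thus so is the term. Therefore,
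\begin{equation}\label{eq:pointwise}
  \big|\Pr[\GG=H]-\Pr[\GI=H]\big|\le\binom n2\frac1{\sqrt{2d}}.
\end{equation}
Summing over the finitely many graphs $H$ and letting $d\to\infty$ proves the theorem.
\end{proof}

\begin{remark}
The bound~\eqref{eq:pointwise} involves neither the weights nor $p$, so both may vary with $d$. It also holds for noisy GIRGs in which, given the positions, the edges appear independently with probabilities $f_{uv}(\x_u-\x_v)$, for symmetric functions $f_{uv}\colon\T^d\to[0,1]$ with integral $q_{uv}$. One takes $f_j=f_{uv}$ or $f_j=1-f_{uv}$ in the proof.
\end{remark}

\section{Bounds on the Rate of Convergence}\label{sec:rate}

To prove Theorem~\ref{thm:rate}, we regard the normalized squared Fourier coefficients of a ball as the distribution of a random frequency. The dependence among the edges at a vertex is then controlled by the probability that several such frequencies cancel.

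\subsection{Bounding the Probability of a Vanishing Sum}

Throughout this section, let $D=d\ln2$.

\begin{lemma}\label{lem:zerosum}
Let $K_1,\dots,K_t$ be independent random vectors in $\Z^d\setminus\{0\}$, where $t\ge1$, whose distributions are invariant under signed permutations. With $r=\lceil t/2\rceil$, we have
\[
  \Pr[K_1+\dots+K_t=0]\le2\binom tr\frac{r!}{D^r}.
\]
\end{lemma}

\begin{proof}
Independently for each $j$, choose $I_j$ uniformly from the support of $K_j$. The pairs $(K_j,I_j)$ are independent, and by permutation invariance each $I_j$ is uniform on $[d]$. Define
\[
  U=\bigcup_i\supp K_i,\qquad U_j^-=\bigcup_{i<j}\supp K_i,\qquad U_j^+=\bigcup_{i>j}\supp K_i.
\]
The sum can only vanish on the event $\mathcal{C}$ that $I_j\in U_j^-\cup U_j^+$ for all $j$. Given all $I_j$ and the absolute values of all entries, the signs of the non-zero entries are independent and uniform. Under this conditioning, the coordinates of the sum indexed by $U$ vanish independently, each with probability at most $1/2$. Thus,
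\[
  \Pr[K_1+\dots+K_t=0]\le\E\big[2^{-|U|}\one_{\mathcal{C}}\big].
\]
On $\mathcal{C}$, there are a set $J\subseteq[t]$ of size $r$ and a sign $\varepsilon\in\{-,+\}$ such that $I_j\in U_j^\varepsilon$ for all $j\in J$. Since $U_j^\varepsilon\subseteq U$, we get
\[
  2^{-|U|}\one_{\mathcal{C}}\le\sum_{\varepsilon}\sum_{|J|=r}\prod_{j\in J}Z_j^\varepsilon,
  \qquad\text{where }Z_j^\varepsilon=2^{-|U_j^\varepsilon|/r}\,\one[I_j\in U_j^\varepsilon].
\]
Fix $\varepsilon$ and $J$. Reveal the pairs $(K_j,I_j)$ in increasing order of $j$ if $\varepsilon=-$, and in decreasing order otherwise. Then $s=|U_j^\varepsilon|$ is known before pair $j$ is revealed, and $Z_j^\varepsilon$ is known right after. Given the previously revealed pairs, $Z_j^\varepsilon$ has expectation $2^{-s/r}s/d\le r/(eD)$, as the maximum over real $s\ge0$ is at $s=r/\ln2$. So each of the $2\binom tr$ products has expectation at most $(r/(eD))^r\le r!/D^r$.
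\end{proof}

\subsection{Bounding the Total Variation Distance}

For distributions $P,Q$ on a finite set, let $\KL(P\|Q)=\sum_\omega P(\omega)\ln(P(\omega)/Q(\omega))$. We use the chain rule and the convexity of this divergence, as well as Pinsker's inequality $\TV{P,Q}^2\le\frac12\KL(P\|Q)$; see~\cite{CT}.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Pairs with $q_{uv}=1$ are edges in both models and can be ignored. For a vertex $v$, let $W_v=\{u<v:q_{uv}<1\}$ and consider the indicators $(A_u)_{u\in W_v}$ of the edges $\{u,v\}$. Let $Q_v$ be their distribution in $\GI$, and let $P_v$ be their distribution in $\GG$ given $\x_1,\dots,\x_{v-1}$. Write $L_v=P_v/Q_v$. The positions $\x_1,\dots,\x_{v-1}$ determine the graph on $[v-1]$, so the chain rule and convexity give
\begin{equation}\label{eq:chain}
  \KL(\GG\|\GI)\le\sum_v\E\big[\KL(P_v\|Q_v)\big]\le\sum_v\ln\E\big[\E_{Q_v}[L_v^2]\big].
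\end{equation}
The second step is Jensen's inequality, together with $\E_{P_v}[L_v]=\E_{Q_v}[L_v^2]$.

Fix $v$ and let $m=|W_v|\le v-1$. For $u\in W_v$, define
\[
  \phi_u(\alpha)=\frac{\alpha-q_{uv}}{\sqrt{q_{uv}(1-q_{uv})}}
  \qquad\text{and}\qquad
  g_u=\phi_u\circ\one_{B_{uv}}.
\]
The function $g_u$ is symmetric with $\hat g_u(0)=0$ and $\|g_u\|=1$. Hence there are independent random vectors $K_u$ with $\Pr[K_u=k]=|\hat g_u(k)|^2$, and by~\eqref{eq:sym} they satisfy the assumptions of Lemma~\ref{lem:zerosum}.

The products $\prod_{u\in S}\phi_u(A_u)$ with $S\subseteq W_v$ form an orthonormal basis with respect to $Q_v$. In this basis, $L_v$ has the coefficients
\[
  F_S=\E_{P_v}\Big[\prod_{u\in S}\phi_u(A_u)\Big]=\int_{\T^d}\prod_{u\in S}g_u(\x_u-y)\dd y.
\]
View $F_S$ as a function of $(\x_u)_{u\in S}$. Its Fourier coefficient at $(k_u)_{u\in S}$ is $\prod_{u\in S}\hat g_u(k_u)$ if $\sum_{u\in S}k_u=0$, and zero otherwise. Parseval's identity therefore gives $\E[F_S^2]=\Pr[\sum_{u\in S}K_u=0]$. By Lemma~\ref{lem:zerosum} and $\binom mt\le m^t/t!$,
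\[
  \E\big[\E_{Q_v}[L_v^2]\big]=\sum_{S\subseteq W_v}\E[F_S^2]
  \le1+2\sum_{t=1}^m\frac{m^t}{\lfloor t/2\rfloor!\,D^{\lceil t/2\rceil}}.
\]
With $r=\lceil t/2\rceil\le m$, the $t$-th summand on the right is at most $(m^2/D)^r/r!$, and each value of $r$ occurs at most twice. Using $1+4(y-1)\le y^4$ for $y\ge1$, we obtain
\[
  \E\big[\E_{Q_v}[L_v^2]\big]\le1+4\big(e^{m^2/D}-1\big)\le e^{4m^2/D}.
\]
Inserting this into~\eqref{eq:chain} yields
\[
  \KL(\GG\|\GI)\le\frac4D\sum_{v=1}^n(v-1)^2\le\frac{4n^3}{3d\ln2}\le\frac{2n^3}{d},
\]
and Pinsker's inequality completes the proof.
\end{proof}

\end{document}
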